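\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2.3cm,right=2.3cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cH}{\mathscr{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{Assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Sharp blow-up thresholds for energy-damped waves]{Sharp Thresholds between Global Existence and Blow-up for Energy-Damped Wave Equations up to Quintic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which power sources a nonlocal damper can control. On any smooth bounded domain of $\mathbb R^3$, consider $u_{tt}-\Delta u+\cD u_t=|u|^{p-1}u$ with $1<p\le5$. For the energy damping $\cD=\kappa+\gamma(\|\nabla u\|^2+\|u_t\|^2)^q$, all Shatah--Struwe solutions are global if and only if $p\le(5q+2)/(q+2)$. For the averaged damping $\cD=\kappa+\gamma\|u_t\|^m$, they are all global if and only if $p\le(7m+4)/(3m+4)$. Both thresholds lie strictly below the Georgiev--Todorova exponent, so blow-up occurs even when the damping has higher degree than the source. Every subquintic source is controlled by a sufficiently high power of the energy, and the quintic source by none. The main tool is a description of a concentrating solution which is uniform over all continuous nonnegative damping coefficients. It covers the wave regime, the heat regime and every passage between them.
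\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. We study the lifespan of the solutions $\bu=(u,u_t)$ of
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_{tt}-\Delta u+\cD(\bu)\,u_t=f(u)+h &&\text{in }\Omega\times(0,T),\\
&u=0&&\text{on }\partial\Omega\times(0,T),\\
&\bu(0)=\bu_0=(u_0,u_1).
\end{aligned}\right.
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and let $\cH=H^1_0(\Omega)\times L^2(\Omega)$ with $\|\bu\|_{\cH}^2=\|\nabla u\|^2+\|u_t\|^2$. The coefficient $\cD(\bu)$ is constant in space and follows one of the laws
\begin{align}
\cD(\bu)&=\kappa+\gamma\|\bu\|_{\cH}^{2q} &&\text{(energy damping)},\tag{E}\label{E}\\
\cD(\bu)&=\kappa+\gamma\|u_t\|^{m} &&\text{(averaged damping)},\tag{A}\label{A}
\end{align}
where $\kappa\ge0$ and $\gamma,q,m>0$. The source grows like a power $p\in(1,5]$, and \emph{no sign condition} is imposed on it. The leading example is the focusing power $f(u)=|u|^{p-1}u$.

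These laws describe a damper which measures the size of the vibration and raises its gain in response. A focusing source drives the wave towards collapse. We ask how fast the gain must grow in order to prevent collapse for all initial data.

\subsection{General comments}
Two lines of work meet in this question.

\subsubsection{\bf Nonlocal dampers}
The law \eqref{E} goes back to Krasovskii \cite{Kr} for oscillators and to Balakrishnan and Taylor \cite{BT} for flight structures. Its infinite-dimensional dynamics is discussed by Chueshov \cite[Section 5.3.3]{Ch}. The starting point of the present article is the work of Lasiecka, Li and Narciso \cite{LLN}. For \eqref{E} with $p<5$ they prove global well-posedness when $q\ge1/2$, and construct a compact global attractor when $q\in[1/2,2]$. The law \eqref{A} was considered by Aloui, Ben Hassen and Haraux \cite{ABH}. Attractors for dampers of this type, with supercubic and quintic nonlinearities, are studied in \cite{YZT,ZLZM}.

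In \cite{LLN,YZT,ZLZM} the nonlinearity satisfies a dissipativity condition. The total energy is then coercive and bounds the solution whatever the damping is. Without that condition, any such bound has to come from the damper.

\subsubsection{\bf Damping versus source}
Linear damping does not prevent blow-up, as Levine \cite{Le} showed. For the local damping $|u_t|^mu_t$ and $p\le3$, Georgiev and Todorova \cite{GT} proved that the degrees decide the outcome: all solutions are global if $p\le m+1$, and some blow up if $p>m+1$. Abstract versions are due to Levine and Serrin \cite{LS}, and sources beyond cubic growth are treated by Bociu and Lasiecka \cite{BL}. Sufficient conditions for blow-up in related models with nonlocal damping appear in \cite{HLLZ,ZLZH}. Lifespan estimates and blow-up results for a prescribed time-dependent coefficient can be found in \cite{FIW,IW}.

The method of \cite{GT,LS} rests on a differential inequality for the energy and $(u,u_t)$, and requires the source to have the higher degree. To our knowledge, no sharp threshold was known for either \eqref{E} or \eqref{A}.

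\subsubsection{\bf What is new here?}
We find both thresholds, endpoints included. By Theorem~\ref{main}, for $f(u)=|u|^{p-1}u$, $h=0$ and $1<p\le5$, \textbf{all solutions are global if and only if}
\begin{equation}\label{thresholds}
p\le p_E(q):=\frac{5q+2}{q+2}\quad\text{for \eqref{E}},\qquad
p\le p_A(m):=\frac{7m+4}{3m+4}\quad\text{for \eqref{A}}.
\end{equation}
This has the following consequences.
\begin{itemize}
\item \emph{The Georgiev--Todorova rule fails for nonlocal damping}, for every value of the exponents. Indeed, $p_E(q)<2q+1$ and $p_A(m)<m+1$.
\item \emph{The subquintic range is exactly the range that energy damping can control}, because $p_E(q)$ increases to $5$. A cubic source requires $q\ge2$ and a quartic one $q\ge6$. The quintic source produces blow-up for every $q$.
\item \emph{The quantity which the damper measures matters.} If it sees only the kinetic energy, no power $m$ controls a source with $p\ge7/3$.
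\item For $p\le p_E(q)$, the global well-posedness theorem of \cite{LLN} needs no dissipativity condition (Theorem~\ref{global}). For $p>p_E(q)$ that condition cannot be dropped.
\end{itemize}
The blow-up statement is an existence result for an explicit family of smooth data. We do not claim that all solutions of negative energy blow up above the threshold.

\subsubsection{\bf How is the problem handled?}
The exponent $p_E$ can be guessed as follows. When $g(t)=\cD(\bu(t))$ is large, inertia is negligible, and in the time $ds=dt/g$ the equation becomes $u_s=\Delta u+u^p$. For the stable blow-up of this heat equation \cite{BK,MZ} at a time $S$, one has, up to logarithms,
\begin{equation}\label{qstar}
\|\nabla u\|^2\approx(S-s)^{-1/q_*},\qquad q_*:=\frac{2(p-1)}{5-p}.
\end{equation}
The physical time $\int g\,ds$ should thus be finite precisely when $q<q_*$, that is, when $p>p_E(q)$.

Global existence for $q\ge q_*$ follows from a modified energy. We cut the source at a height which depends on the energy level and subtract from $u_t$ the drift produced by the lower part.

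Blow-up is harder. The peak must be kept \emph{thin}, since a flat peak carries more energy and triggers more damping. Moreover, the heat approximation is not always valid: the ratio of damping to inertia is selected by the solution itself, and may be small, large or of order one. We therefore treat $g$ as an \emph{arbitrary} continuous nonnegative function. Theorem~\ref{shape} describes the peak in terms of its height $A(t)$ and its width, with constants independent of $g$, and with $\log A$ playing the role of time. The feedback law is used only afterwards. It shows that the peak stops flattening once the damping dominates inertia, and this bounds the energy by a sufficiently small power of $A$.

Three ingredients are borrowed. The barrier for the peak is modelled on the profile of \cite{BK,MZ}, with a small loss in the exponent as in Friedman and McLeod \cite{FM}. The scales are read from the Taylor coefficients at the origin, as Hou, Nguyen and Wang \cite{HNW} do for the heat equation. High derivatives are controlled by a maximum principle for the one-dimensional telegraph equation, which comes from the random walk of Goldstein and Kac \cite{Go,Ka}.

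\section{Well-posedness}

\subsection{Phase space and assumptions}
Besides $\cH$ we use $\cH_1=(H^2(\Omega)\cap H^1_0(\Omega))\times H^1_0(\Omega)$. The scalar product of $L^2(\Omega)$ is $(\cdot,\cdot)$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$.

\begin{Assumption}\label{ass}
The damping is given by \eqref{E} or \eqref{A}, and $h\in L^2(\Omega)$. The function $f\in C^1(\mathbb R)$ satisfies $f(0)=0$ and $|f'(s)|\le C(1+|s|^{p-1})$ for some $p\in(1,5]$.
\end{Assumption}

With $F(s)=\int_0^sf$, the total energy is
\[
E(\bu)=\frac12\|\bu\|_{\cH}^2-\int_\Omega\bigl(F(u)+hu\bigr)\,dx .
\]
Along a solution we always write $e(t)=\|\bu(t)\|_{\cH}^2$ and $g(t)=\cD(\bu(t))$.

\subsection{Local solutions}

\begin{definition}
A \textbf{Shatah--Struwe solution} on $[0,T)$ is a distributional solution of \eqref{P} with $\bu\in C([0,T);\cH)$ and $u\in L^4_{\rm loc}([0,T);L^{12}(\Omega))$.
\end{definition}

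\begin{proposition}[Local theory]\label{local}
Under Assumption~\ref{ass}, each $\bu_0\in\cH$ generates a unique maximal Shatah--Struwe solution, defined on $[0,T_{\max})$. It satisfies $f(u)\in L^1_{\rm loc}([0,T_{\max});L^2(\Omega))$ and
\begin{equation}\label{energy}
E(\bu(t))+\int_0^tg\,\|u_t\|^2\,ds=E(\bu_0).
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item if $T_{\max}<\infty$, then $u$ is unbounded on $[0,T_{\max})\times\Omega$, and if in addition $p<5$, then $e(t)\to\infty$ as $t\to T_{\max}$;
\item if $h=0$ and $\bu_0\in\cH_1$, then $\bu\in C([0,T_{\max});\cH_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument is standard and does not involve the sign of $f$; compare \cite{BLP,KSZ}. For $T\le1$, the Dirichlet Strichartz estimate \cite[Corollary 1.2]{BSS} reads
\[
\|\bu\|_{C([0,T];\cH)}+\|u\|_{L^4(0,T;L^{12})}\le C\bigl(\|\bu_0\|_{\cH}+\|u_{tt}-\Delta u\|_{L^1(0,T;L^2)}\bigr).
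\]
The map $\bu\mapsto\cD(\bu)u_t$ from $\cH$ to $L^2(\Omega)$ is Lipschitz on bounded sets, since so is $y\mapsto\|y\|^\theta y$ in any Hilbert space, for every $\theta>0$. By H\"older's inequality,
\[
\|f(u)-f(v)\|\le C(1+\|u\|_{12}+\|v\|_{12})^{p-1}\|\nabla(u-v)\|.
\]
These estimates give uniqueness by Gronwall's lemma and existence by contraction. For $p<5$ the existence time depends only on a bound for $\|\bu_0\|_{\cH}$. For $p=5$ it is chosen so that the free wave is small in $L^4(0,T;L^{12})$. Identity \eqref{energy} is the linear energy identity with a right-hand side in $L^1_tL^2_x$.

If $T_{\max}<\infty$ and $u$ is bounded, then $e$ and $\|u_{tt}-\Delta u\|$ are bounded. Hence $\bu$ has a limit in $\cH$ at $T_{\max}$ and can be continued. This proves (a).

Since $H^2\subset L^\infty$, the problem with $h=0$ is locally solvable in $\cH_1$, for a time which depends only on the norm of the data. As $g$ is independent of $x$, the bound $\|\nabla f(u)\|\le C(1+\|u\|_{12}^4)\|\Delta u\|$ and Gronwall's lemma control this norm on compact subintervals of $[0,T_{\max})$. This proves (b).
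\end{proof}

\subsection{Global existence}

\begin{theorem}[Global existence]\label{global}
Let Assumption~\ref{ass} hold. Suppose that $p\le p_E(q)$ in case \eqref{E}, or that $p\le p_A(m)$ in case \eqref{A}. Then $T_{\max}=\infty$ for every $\bu_0\in\cH$. In case \eqref{E}, with $q_*$ as in \eqref{qstar},
\[
e(t)\le C(1+t)^{1/(q-q_*)}\quad\text{if }q>q_*,\qquad e(t)\le C\exp(Ct)\quad\text{if }q=q_*.
\]
\end{theorem}

\begin{proof}
\emph{Energy damping.} Here $p<5$ and $q\ge q_*$. Suppose that $L\le e\le4L$ on $[t_1,t_2]$, with $e(t_1)=L$ and $e(t_2)=4L$. We claim that, for large $L$,
\begin{equation}\label{doubling}
t_2-t_1\ge c\,L^{q-q_*}.
\end{equation}
Applied with $L=4^nL_0$, this gives the stated bounds, and Proposition~\ref{local}(a) gives $T_{\max}=\infty$.

Let $\varepsilon\in(0,1)$ and define $M$ by $M^{5-p}=L^2/\varepsilon$, so that $M^{p-1}=C_\varepsilon L^{q_*}$. Put
\[
f_1(s)=f\bigl(\max\{-M,\min\{s,M\}\}\bigr),\qquad f_2=f-f_1,\qquad F_2(s)=\int_0^sf_2 .
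\]
Since $|f_2(s)|\le CM^{p-5}|s|^5$, Sobolev's inequality gives on $[t_1,t_2]$
\begin{equation}\label{f2}
\int_\Omega|F_2(u)|\,dx\le C\varepsilon L,\qquad\|f_2(u)\|_{6/5}\le C\varepsilon L^{1/2}.
\end{equation}
The function $f_1$ has Lipschitz constant at most $CM^{p-1}$. It also satisfies $|f_1(s)|\le C(|s|+M^{p-\vartheta}|s|^\vartheta)$ with $\vartheta=\min\{p,3\}$.

Define the drift $z$ by $z_t+gz=f_1(u)$ and $z(t_1)=0$. It is Lipschitz in time with values in $H^1_0(\Omega)$. Since $g\ge\gamma L^q$,
\begin{equation}\label{drift}
\|\nabla z\|\le C_\varepsilon L^{\frac12+q_*-q},\qquad
\|z\|\le C_\varepsilon L^{1/2}\bigl(L^{-q}+(L^{1/2}/M)^{\vartheta-1}\bigr).
\end{equation}
Because $2/(5-p)>1/2$, the second bound is $o(L^{1/2})$ as $L\to\infty$. Consider
\[
\Psi=\frac12\|\nabla u\|^2+\frac12\|u_t-z\|^2-\int_\Omega\bigl(F_2(u)+hu\bigr)\,dx .
\]
Fix $\varepsilon$ small and then take $L$ large. By \eqref{f2} and \eqref{drift} we have $|\Psi-e/2|\le L/4$, so $\Psi(t_2)-\Psi(t_1)\ge L$. On the other hand, \eqref{energy} and the equation tested with $z$ give
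\[
\Psi'=-g\|u_t-z\|^2+(\nabla u,\nabla z)-(f_2(u)+h,z)\le CL^{1/2}\|\nabla z\|\le C_\varepsilon L^{1+q_*-q}.
\]
This proves \eqref{doubling}.

\emph{Averaged damping.} Here $p<7/3$ and $m+2\ge2(5-p)/(7-3p)$. Combine \eqref{energy} with the Gagliardo--Nirenberg inequality $\|u\|_{p+1}^{p+1}\le C\|u\|^{(5-p)/2}\|\nabla u\|^{3(p-1)/2}$ and Young's inequality. For $t_0\le t<T_{\max}$ we obtain
\begin{align*}
\frac14e(t)+\gamma\int_0^t\|u_t\|^{m+2}ds&\le C\bigl(1+\|u(t)\|^{m+2}\bigr)\\
&\le C\Bigl(1+\|u(t_0)\|^{m+2}+(t-t_0)^{m+1}\int_{t_0}^t\|u_t\|^{m+2}ds\Bigr),
\end{align*}
with $C$ independent of $t_0$ and $t$. If $T_{\max}<\infty$, take $t_0$ close to $T_{\max}$ and absorb the last integral. Then $e$ is bounded, which contradicts Proposition~\ref{local}(a).
\end{proof}

\begin{remark}\rm
These global dynamical systems need not be dissipative. For $f(u)=|u|^{p-1}u$ and $h=0$, every global solution with $E(\bu_0)<0$ is unbounded in $\cH$. Otherwise $g$ would be bounded and $\int_0^\infty g\|u_t\|^2<\infty$. Integrating $(u,u_t)'\ge-(p+1)E(\bu_0)-g\,|(u,u_t)|$ would then give $(u,u_t)\ge ct-C\sqrt t-C$, a contradiction.
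\end{remark}

\section{Blow-up}

\subsection{Statement of the main result}
From now on $f(u)=|u|^{p-1}u$ and $h=0$.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, and let $1<p\le5$, $\kappa\ge0$ and $\gamma>0$. Put $p_c=p_E(q)$ in case \eqref{E} and $p_c=p_A(m)$ in case \eqref{A}, as in \eqref{thresholds}.
\begin{itemize}
\item[{\bf I.}] {\bf(Global existence).} If $p\le p_c$, every Shatah--Struwe solution is global.
\item[{\bf II.}] {\bf(Blow-up).} If $p>p_c$, then for every $T_0>0$ there is a nonnegative $u_0\in C_c^\infty(\Omega)$ such that the solution with data $(u_0,0)$ satisfies
\[
T_{\max}<T_0,\qquad\lim_{t\to T_{\max}}\|u(t)\|_\infty=\lim_{t\to T_{\max}}\|\nabla u(t)\|=\infty .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part I is contained in Theorem~\ref{global}. Part II is Proposition~\ref{time} below, with $A_0$ large. That proposition relies on Theorem~\ref{shape} near the peak, on Proposition~\ref{exterior} away from it, and on the bound for its flatness in Proposition~\ref{flat}.
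\end{proof}

\subsection{The peak under an arbitrary damping coefficient}
For $p>1$ and $\delta\in(0,1)$ set
\[
\beta=\frac{1-\delta}{p-1},\qquad G(\zeta)=\Bigl(1+\frac\zeta\beta\Bigr)^{-\beta},\qquad c_0=\frac{p-1}{4(p+1)}.
\]
To a solution with a peak at the origin we attach the functions of time
\begin{equation}\label{scales}
\begin{gathered}
A=u(t,0),\qquad X=-\frac{\Delta u(t,0)}{6A},\qquad\ell=X^{-1/2},\qquad\Lambda=A^{p-1},\\
K=\frac\Lambda X,\qquad a=\frac{A'}A,\qquad d=\frac{K'}K .
\end{gathered}
\end{equation}
Thus $A$ is the height of the peak and $\ell$ is its width. We call $K=\Lambda\ell^2$ its \emph{flatness}. It compares the source with the Laplacian at the origin.

\begin{theorem}[Shape of the peak]\label{shape}
There are constants $K_*\ge2$, $C_*\ge1$ and $\zeta_*\in(0,1]$, depending only on $p$ and $\delta$, with the following property. Let
\[
A_0>0,\qquad K_0\ge K_*,\qquad X_0=A_0^{p-1}/K_0,\qquad R\ge6X_0^{-1/2},\qquad0<T\le R/2,
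\]
and let $g:[0,T)\to[0,\infty)$ be \textbf{any} continuous function. Let $u\in C([0,T);H^2(B_R))\cap C^1([0,T);H^1(B_R))$ solve
\[
u_{tt}+g(t)u_t-\Delta u=|u|^{p-1}u,\qquad u(0,x)=A_0G(X_0|x|^2),\qquad u_t(0,x)=0 .
\]
Then, in the cone $\mathcal C=\{0\le t<T,\ |x|\le R-t\}$, the solution is positive, radial and smooth in $x$, and:
\begin{enumerate}[(i)]
\item $a>0$ for $t>0$, \ $a^2\le\Lambda$, \ and \ $c_0\Lambda\le a'+ga\le\Lambda$;
\item $X$ is nondecreasing, and
\[
K\ge\frac{K_0}2+\frac1{C_*}\log\frac A{A_0},\qquad|d|\le C_*a,\qquad d'+gd\le C_*(a^2+X);
\]
\item $u\le A\,G(X|x|^2)$ and $|u_t|\le au$;
\item $u\ge A/2$ and $u_t\ge aA/4$ where $X|x|^2\le\zeta_*$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec-shape}.

\subsection{Parameters and initial data}
Assume that $p>p_c$. In case \eqref{E} put $m=2q$, so that in both cases
\begin{equation}\label{glow}
g\ge\gamma\|u_t\|^m .
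\end{equation}
We choose $\lambda>0$, or equivalently $\xi=\frac{5-p}2+\frac32\lambda$, and a number $\alpha$, as follows.
\begin{itemize}
\item In case \eqref{E}, take $\max\{\frac{5-p}2,\frac{p-1}m\}<\xi<\frac{2(p-1)}m$ and $\alpha=m\xi/2$.
\item In case \eqref{A} with $p\le7/3$, take $\max\{\frac{5-p}2,\frac{p-1}m\}<\xi<(p-1)(1+\frac2m)$ and $\alpha=m(\xi-p+1)/2$.
\item In case \eqref{A} with $p>7/3$, take $\lambda=(p-1)/m$ and $\alpha=1$.
\end{itemize}
The two intervals for $\xi$ are nonempty precisely because $p>p_c$. In every case
\begin{equation}\label{param}
m\xi>p-1,\qquad0<\alpha<p-1 .
\end{equation}
Next fix $\delta\in(0,1)$, and then $K_0$, so that
\begin{equation}\label{param2}
\alpha+(6m+2)\delta\le p-1,\qquad K_0\ge\max\Bigl\{K_*,\frac{8C_*}{c_0\lambda}\Bigr\}.
\end{equation}

After a translation, $B_{3R}\subset\Omega$ for some $R>0$. Let $\chi\in C_c^\infty(B_{2R})$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_R$. We take
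\begin{equation}\label{data}
u_0(x)=\chi(x)\,A_0\,G(X_0|x|^2),\qquad u_1=0,\qquad X_0=A_0^{p-1}/K_0,
\end{equation}
with $A_0$ large. In the rest of this section, constants may depend on all the choices above, but not on $A_0$ or $t$.

Let $u$ be the maximal solution and let $T=\min\{T_{\max},R/4\}$. By Proposition~\ref{local}(b), Theorem~\ref{shape} applies on $[0,T)$ with $g(t)=\cD(\bu(t))$. For this fixed $g$ the equation is local in space. Finite speed of propagation and uniqueness therefore show that $u(t)$ is radial and supported in $B_{3R}$ for $t<T$.

\subsection{Exterior estimate}
Let $D_t=\{x\in\Omega:|x|\ge R/4+t\}$. For $t<T$, this set and the section of $\mathcal C$ together cover $\Omega$.

\begin{proposition}\label{exterior}
If $A_0$ is large, then for $0\le t<T$
\[
\|u(t)\|_{L^\infty(D_t)}\le CA^\delta,\qquad\|u_t(t)\|_{L^2(D_t)}\le CA^{p\delta}.
\]
\end{proposition}

\begin{proof}
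On $D_0$ we have $|u_0|+|\nabla u_0|\le CA_0X_0^{-\beta}\le CA_0^\delta$. The function $v=ru$, with $r=|x|$, extended by zero for large $r$, solves $v_{tt}+gv_t-v_{rr}=rf(u)$.

Put $\bar v=C'A^\delta$, with $C'$ so large that $|v(0,r)|\le\bar v(0)/2$ for $r\ge R/4$. By Theorem~\ref{shape}(i),
\[
\bar v''+g\bar v'=\delta(a'+ga+\delta a^2)\bar v\ge\delta c_0\Lambda\bar v,\qquad\bar v'(0)=0 .
\]
As long as $|v|\le\bar v$ for $r\ge R/4+t$, we have in that region $|rf(u)|\le C\Lambda^\delta\bar v\le\frac12\delta c_0\Lambda\bar v$. Lemma~\ref{maxprinciple}, applied to $\bar v/2\pm v$, then gives $|v|\le\bar v/2$. By continuity this bound holds for all $t<T$, which is the first estimate.

The local energy inequality on the shrinking sets $D_t$ gives
\[
\|u_t(t)\|_{L^2(D_t)}\le\|\nabla u_0\|_{L^2(D_0)}+\int_0^t\|f(u(s))\|_{L^2(D_s)}\,ds .
\]
Since $A$ is increasing, the second estimate follows.
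\end{proof}

\subsection{Flatness estimate}
Inertia flattens the peak. A flat peak, however, has a large kinetic energy, and the resulting damping suppresses inertia. The next statement quantifies this feedback.

\begin{proposition}\label{flat}
If $A_0$ is large, then on $[0,T)$
\[
K\le CA^\lambda,\qquad A^{p+1}\ell^3=A^{(5-p)/2}K^{3/2}\le CA^\xi .
\]
\end{proposition}

\begin{proof}
For $t>0$ use $\sigma=\log A$ as the independent variable, and set
\[
\mu=\frac{a^2}\Lambda\in(0,1],\qquad\eta=\frac da\in[-C_*,C_*].
\]
Then $\partial_\sigma\log K=\eta$. By Theorem~\ref{shape}(i) and (ii),
\begin{equation}\label{mueta}
\partial_\sigma\mu\le2-2g\sqrt{\mu/\Lambda},\qquad
\mu\,\partial_\sigma\eta=\frac{d'+gd-\eta(a'+ga)}\Lambda\le C_*\Bigl(\mu+\frac2{K_0}\Bigr)-c_0\eta,
\end{equation}
where the last inequality holds whenever $\eta\ge0$. By \eqref{glow} and Theorem~\ref{shape}(iv),
\begin{equation}\label{glow2}
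g\ge c\,(a^2A^2\ell^3)^{m/2}=c\,\bigl(\mu A^{(5-p)/2}K^{3/2}\bigr)^{m/2}.
\end{equation}

Take $A_0$ with $A_0^\lambda>K_0$. Let $(\sigma_1,\sigma_2)$ be a component of the set where $K>A^\lambda$, so that $K=A^\lambda$ at $\sigma_1$. On this interval \eqref{glow2} gives
\[
g\sqrt{\mu/\Lambda}\ge c\,\mu^{(m+1)/2}A^{(m\xi-p+1)/2},
\]
and the exponent of $A$ is positive by \eqref{param}. Put $\mu_0=c_0\lambda/(4C_*)$. For large $A_0$, the first inequality in \eqref{mueta} shows that $\partial_\sigma\mu\le-1$ whenever $\mu\ge\mu_0$. Hence $\mu\le\mu_0$ for $\sigma_1+1\le\sigma<\sigma_2$.

In that range, \eqref{mueta}, \eqref{param2} and $\mu\le1$ show that $\partial_\sigma\eta\le-c_0\lambda/2$ whenever $\eta\ge\lambda$. Hence $\eta\le\lambda$ for $\sigma_1+C\le\sigma<\sigma_2$. Integrating $\eta$ from $\sigma_1$ gives $K\le CA^\lambda$ on $(\sigma_1,\sigma_2)$, with the same $C$ for every component.
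\end{proof}

\subsection{The blow-up time}

\begin{proposition}\label{time}
If $A_0$ is large, the solution with data \eqref{data} has $T_{\max}\le CA_0^{-\delta}$. Both $u(t,0)$ and $\|\nabla u(t)\|$ tend to infinity as $t\to T_{\max}$.
\end{proposition}

\begin{proof}
\emph{Upper bound for the damping.} We claim that
\begin{equation}\label{gup}
g\le CA^{p-1-2\delta}\qquad\text{at all times at which }a\le A^\delta .
\end{equation}
Since $A^{-(p-1)/2}\le\ell\le R$, Theorem~\ref{shape}(iii) gives
\begin{equation}\label{tail}
u\le CA^{1+\delta}(1+|x|/\ell)^{-2/(p-1)}\quad\text{in }\mathcal C .
\end{equation}
We shall also use that $\int_{B_{2R}}(1+|x|/\ell)^{-k}dx\le C\ell^{\min\{3,k\}}\log A$ for each $k>0$.

Consider case \eqref{E}. As $p\le5$, we have $2(p+1)/(p-1)\ge3$. By \eqref{tail} and Propositions~\ref{exterior} and~\ref{flat},
\[
\|u\|_{p+1}^{p+1}\le CA^{7\delta}(A^{p+1}\ell^3+1)\le CA^{\xi+7\delta}.
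\]
With $\ell_0=X_0^{-1/2}$, formula \eqref{data} gives $|\nabla u_0|\le CA_0^{1+\delta}\ell_0^{-1}(1+|x|/\ell_0)^{-(p+1)/(p-1)}$. Hence $\|\nabla u_0\|^2\le CA_0^{2+3\delta}\ell_0\le CA_0^{\xi+3\delta}$. Now \eqref{energy} yields $e\le CA^{\xi+7\delta}$, and so $g\le CA^{\alpha+4m\delta}$.

Consider case \eqref{A}. By \eqref{tail}, Proposition~\ref{flat} and the definition of $\alpha$,
\[
\|u\|^2_{L^2(B_{R-t})}\le CA^{2+3\delta}\ell^{\min\{3,\,4/(p-1)\}}\le CA^{2\alpha/m+3\delta}.
\]
In $\mathcal C$ we have $|u_t|\le au$. If $a\le A^\delta$, Proposition~\ref{exterior} therefore gives $\|u_t\|\le CA^{\alpha/m+6\delta}$, and so $g\le CA^{\alpha+6m\delta}$. In both cases \eqref{gup} follows from \eqref{param2}.

\emph{Growth of the height.} Whenever $a\le A^\delta$, Theorem~\ref{shape}(i) and \eqref{gup} give
\[
(a-A^\delta)'\ge c_0A^{p-1}-CA^{p-1-\delta}-A^{2\delta}\ge\frac{c_0}2A_0^{p-1},
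\]
because $2\delta<p-1$ and $A_0$ is large. Therefore $a\ge A^\delta$ for $t_0\le t<T$, where $t_0=2c_0^{-1}A_0^{\delta-p+1}$. For such $t$ we have $(A^{-\delta})'\le-\delta$. It follows that
\[
T\le t_0+\delta^{-1}A_0^{-\delta}\le CA_0^{-\delta}<R/4,
\]
and hence $T_{\max}=T$.

If $A$ stayed bounded, so would $u$, by Theorem~\ref{shape}(iii) and Proposition~\ref{exterior}. This is excluded by Proposition~\ref{local}(a). Thus $A\to\infty$, and $K\to\infty$ by Theorem~\ref{shape}(ii). Finally, Theorem~\ref{shape}(iv) gives
\[
C\|\nabla u\|^2\ge\|u\|_6^2\ge cA^2\ell=cA^{(5-p)/2}K^{1/2}\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{The Shape of the Peak}\label{sec-shape}

This section proves Theorem~\ref{shape}.

\subsection{Notation and bootstrap assumptions}
By uniqueness in cones, $u$ is radial in $\mathcal C$. We regard it as an even function of $r\in[-(R-t),R-t]$, and also as a function of $\rho=r^2$. As long as $u$ is positive, the nonlinearity is smooth on its range. Then $u$ is smooth in $x$, and each of its spatial derivatives is $C^2$ in $t$.

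In addition to \eqref{scales}, put
\[
\zeta=X\rho,\qquad b=\frac{X'}X,\qquad w=\log u,\qquad\omega=w_t,\qquad\theta=\frac{\Delta u}u=6w_\rho+4\rho\,(w_{\rho\rho}+w_\rho^2).
\]
The equation takes the two forms
\begin{align}
&w_{tt}+gw_t+w_t^2=e^{(p-1)w}+\theta,\label{weq}\\
&v_{tt}+gv_t-v_{rr}=ru^p,\qquad v=ru .\label{veq}
\end{align}
All first time derivatives vanish at $t=0$. We treat \eqref{weq} as an ordinary differential equation at each fixed $r$, in which $\theta$ is a small given function. The derivatives lost in this way are recovered from \eqref{veq}.

Fix an integer $N\ge7$ with $\frac{N-1}2(p-1)\ge2p+11$, and let
\[
W=u\,(1+\zeta)^{1/2}X^{(N-1)/2}.
\]
We assume that, on $\mathcal C\cap\{t\le T_1\}$ with $T_1<T$,
\begin{gather}
u>0,\qquad X\ge X_0/2,\qquad K\ge K_0/4,\label{H1}\\
|u_r|\le B_1X^{1/2}u,\qquad|\partial_r^Nv|\le B_2W .\label{H2}
\end{gather}
The constants $B_1\ge1$, $B_2\ge1$ and $K_*$ will be chosen in this order. Below, $c$ and $C$ depend only on $p$ and $\delta$. Constants $C_1$ may depend also on $B_1$, and constants $C_2$ on $B_1$ and $B_2$. Since $X\le4\Lambda/K_*$, \emph{every term $C_2X$ is an arbitrarily small multiple of $\Lambda$} once $K_*$ is large. We use this repeatedly.

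We shall show that $A\ge A_0$, $X\ge X_0$ and $K\ge K_0/2$, and that \eqref{H2} holds with $B_1/2$ and $B_2/2$. These improved bounds are true at $t=0$ when $B_1,B_2\ge C$, because $|\partial_r^jG(X_0r^2)|\le C_jX_0^{j/2}G(X_0r^2)$. They also give $u\ge A_0\exp(-B_1X^{1/2}R)$, so $u$ stays away from zero on compact time intervals. By continuity, all the estimates of this section then hold on $[0,T)$.

\subsection{Intermediate derivatives}

\begin{lemma}\label{interp}
For $1\le j\le N-1$ and $\varepsilon\in(0,1]$,
\begin{align}
|\partial_r^ju|&\le C_1B_2^{\frac{j-1}{N-2}}X^{j/2}u&&\text{everywhere},\label{int1}\\
|\partial_r^ju|&\le C_{1,\varepsilon}B_2^{\frac{j-1}{N-1}}X^{j/2}u&&\text{for }|r|\ge\varepsilon\ell .\label{int2}
\end{align}
Moreover, for $k=0,1,2$,
\begin{equation}\label{theta}
|\partial_\rho^k\theta|\le C_2X^{1+k},\qquad|w_{\rho\rho}|\le C_2X^2,\qquad|\partial_\rho^2\Delta u|\le C_2X^3\sup_ru .
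\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and rescale $r$ so that $\ell=1$. The section of $\mathcal C$ then contains $[-2,2]$. By \eqref{H2}, the values of $u$ on an interval of length $4$ are comparable up to a factor $C_1$.

Let $r_0\ge\varepsilon$. On $[r_0-\varepsilon/2,r_0]$ we have
\[
|v_r|\le C_1(1+r_0)u(r_0),\qquad|\partial_r^Nv|\le C_1B_2(1+r_0)u(r_0).
\]
The Landau--Kolmogorov interpolation inequality on this interval gives
\[
|\partial_r^jv|\le C_{1,\varepsilon}B_2^{(j-1)/(N-1)}(1+r_0)u(r_0).
\]
Since $r\,\partial_r^ju=\partial_r^jv-j\,\partial_r^{j-1}u$, estimate \eqref{int2} follows by induction on $j$. With $\varepsilon=1$ it implies \eqref{int1} for $|r|\ge1$.

On $[-2,2]$ use the formula $\partial_r^{N-1}u(r)=\int_0^1s^{N-1}(\partial_r^Nv)(sr)\,ds$. It gives $|\partial_r^{N-1}u|\le C_1B_2u(0)$. Interpolation with $|u_r|\le C_1u(0)$ completes the proof of \eqref{int1}.

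By \eqref{int1}, the derivatives $\partial_r^jw$ with $1\le j\le N-1$ are bounded by $C_2$. For an even function $\varphi$,
\[
2\varphi_\rho=\frac{\varphi_r}r=\int_0^1\varphi_{rr}(sr)\,ds,\qquad\text{so that}\qquad|\partial_\rho^k\varphi|\le C\sup|\partial_r^{2k}\varphi| .
\]
Apply this to $w$, to $\theta=w_{rr}+2w_r/r+w_r^2$ and to $\Delta u=u\theta$. Since $N\ge7$, we obtain \eqref{theta}.
\end{proof}

\subsection{Height and width}
Evaluate \eqref{weq} and its $\rho$-derivative at the origin, where $w_\rho=-X$ and $\theta=-6X$. This gives
\begin{align}
a'+ga+a^2&=\Lambda-6X,\label{aeq}\\
b'+(g+2a+b)\,b&=(p-1)\Lambda-\theta_\rho(t,0)/X=(p-1)\Lambda+O(C_2X).\label{beq}
\end{align}
Estimate \eqref{clock} below allows $\log A$ to serve as time, whatever $g$ is.

\begin{lemma}\label{height}
We have $a>0$ for $t>0$, $a^2\le\frac2{p+1}\Lambda$, and
\begin{equation}\label{ba}
ca\le b\le Ca .
\end{equation}
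For $0\le\tau\le\tau_0:=(p-1)/4$,
\begin{gather}
a'+ga-\tau a^2\ge c_0\Lambda,\label{alow}\\
\int_0^te^{-\int_s^tg}\,\Lambda(s)A(s)^{-\tau}\,ds\le c_0^{-1}a(t)A(t)^{-\tau}.\label{clock}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{aeq} reads $A''+gA'=(\Lambda-6X)A$, and the right-hand side lies in $(0,A^p]$. Hence $A'>0$ for $t>0$ and $A''\le A^p$. Multiplying by $A'$ and integrating gives $a^2\le\frac2{p+1}\Lambda$. Consequently
\[
a'+ga-\tau a^2=\Lambda-6X-(1+\tau)a^2\ge2c_0\Lambda-6X\ge c_0\Lambda .
\]
This says that $(aA^{-\tau})'+g\,aA^{-\tau}\ge c_0\Lambda A^{-\tau}$, and \eqref{clock} follows.

For $c\le1$ we have $(ca)'+(g+2a+ca)\,ca\le3c\Lambda$. So for small $c$ the function $ca$ is a subsolution of \eqref{beq}, and $b\ge ca$ by Lemma~\ref{kamke}. Then $b'+gb\le p\Lambda$, and \eqref{clock} with $\tau=0$ gives $b\le Ca$.
\end{proof}

This proves part (i) of Theorem~\ref{shape}. It also shows that $X$ is nondecreasing, and that $d=(p-1)a-b$ satisfies $|d|\le Ca$.

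\subsection{Flatness}
The method requires $K$ to remain large for all time. This depends on the sign of the term of order $X$ in the equation for $K$, which must be computed exactly.

\begin{lemma}\label{Klemma}
We have $K\ge K_0/2+c\log(A/A_0)$ and $d'+gd\le C_2(a^2+X)$.
\end{lemma}

\begin{proof}
Let $Z=w_{\rho\rho}(t,0)$ and write $Z=(p-1-y)X^2$. By \eqref{theta}, $|y|\le C_2$. Differentiating \eqref{weq} twice in $\rho$ at the origin gives
\[
Z''+(g+2a)Z'+2b^2X^2=(p-1)\Lambda\bigl(Z+(p-1)X^2\bigr)+\theta_{\rho\rho}(t,0).
\]
In view of \eqref{beq} and \eqref{theta}, this becomes
\begin{equation}\label{yeq}
y''+(g+2a+4b)y'+(p-1)\Lambda y=2(p-y)b^2+O(C_2X).
\end{equation}
In particular $|y''+(g+2a+4b)y'|\le C_2\Lambda$. Since $a,b\ge0$, estimate \eqref{clock} gives $|y'|\le C_2a$. Hence \eqref{yeq} implies
\begin{equation}\label{yeq2}
y''+(g+2a+2b)y'+(p-1)\Lambda y=O\bigl(C_2(a^2+X)\bigr).
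\end{equation}

Next, $\theta_\rho(t,0)=10Z+4X^2$. Subtracting \eqref{beq} from $p-1$ times \eqref{aeq}, we find
\[
d'+gd=p(p-1)a^2-2p\,ad+d^2+(4p-10y)X .
\]
This proves the second assertion. In terms of $K$ the same identity reads
\begin{equation}\label{Keq}
K''+(g+2a+2b)K'=p(p-1)Ka^2+(4p-10y)\Lambda .
\end{equation}
We remove $y$ by setting $\widetilde K=K-\frac{10}{p-1}y$. By \eqref{yeq2} and \eqref{Keq},
\[
\widetilde K''+(g+2a+2b)\widetilde K'=p(p-1)Ka^2+4p\Lambda+O\bigl(C_2(a^2+X)\bigr)\ge\Lambda,
\]
because $K\ge K_*/4$ is large. For small $c$ we have $(ca)'+(g+2a+2b)\,ca\le\Lambda$, so $\widetilde K'\ge ca$. Integration gives $K\ge K_0-C_2+c\log(A/A_0)$, and $C_2\le K_0/2$ for large $K_*$.
\end{proof}

This proves part (ii) and improves \eqref{H1}.

\begin{remark}\rm
In the formal limit $g\to\infty$ one has $y=0$ and $\partial K/\partial\log A=4p$. This recovers the logarithmic correction in the heat profile of \cite{BK,MZ}, with its exact constant.
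\end{remark}

\subsection{Pointwise bounds}

\begin{lemma}\label{upper}
Let $\varepsilon_0=\min\{1,\tau_0/4\}$. Then $u\le AG(\zeta)$ and $-\varepsilon_0a\le\omega\le a$.
\end{lemma}

\begin{proof}
Fix $r$ and put
\[
\psi=(1+\zeta/\beta)^{-1},\qquad k=\zeta\psi=\beta(1-\psi),\qquad\bar w=\log\bigl(AG(\zeta)\bigr).
\]
Then $\bar w'=a-kb$ and $k'=k\psi b$. By \eqref{aeq} and \eqref{beq},
\[
\bar w''+g\bar w'+\bar w'^2=\Lambda\bigl(1-(1-\delta)(1-\psi)\bigr)+\theta(t,0)+\rho\psi\,\theta_\rho(t,0)+k(1-\psi+k)b^2 .
\]
The last term is nonnegative. Also $e^{(p-1)\bar w}=\Lambda\psi^{1-\delta}$, and by Taylor's formula
\[
1-(1-\delta)(1-\psi)-\psi^{1-\delta}\ge\tfrac12\delta(1-\delta)(1-\psi)^2 .
\]
On the other hand, \eqref{theta} gives
\[
|\theta-\theta(t,0)-\rho\psi\,\theta_\rho(t,0)|\le C_2X\min\{\zeta^2,1\}\le C_2X(1-\psi)^2 .
\]
Hence $\bar w$ is a supersolution of \eqref{weq}, with the same initial data as $w$. Lemma~\ref{kamke} yields $w\le\bar w$ and $\omega\le\bar w'\le a$.

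Finally, $\omega'+g\omega+\omega^2\ge-C_2X$. By \eqref{alow}, the same expression evaluated at $-\varepsilon_0a$ is at most $-\varepsilon_0c_0\Lambda$. Thus $\omega\ge-\varepsilon_0a$.
\end{proof}

\begin{lemma}\label{core}
There is $\zeta_*\in(0,1]$, depending only on $p$ and $\delta$, such that
\[
u\ge A/2,\qquad\omega\ge a/2,\qquad|u_r|\le8X^{1/2}u\qquad\text{whenever }\zeta\le\zeta_* .
\]
\end{lemma}

\begin{proof}
Fix $r$, and let $H=-u_\rho-AX$ and $\phi=AX\zeta$. Differentiate the equation in $\rho$ and subtract the result at the origin. By \eqref{theta} and $u\le A$,
\begin{equation}\label{Heq}
H''+gH'=pu^{p-1}H-p(\Lambda-u^{p-1})AX+O(C_2X\phi).
\end{equation}
At $t=0$ we have $|H|\le C\phi$. By \eqref{aeq} and \eqref{beq},
\[
\phi''+g\phi'=\bigl((2p-1)\Lambda+2b^2+O(C_2X)\bigr)\phi\ge pu^{p-1}\phi+\tfrac{p-1}2\Lambda\phi .
\]
The middle term on the right of \eqref{Heq} is nonpositive, and the last one is at most $\Lambda\phi$ in modulus. Lemma~\ref{kamke} therefore gives $H\le C\phi$.

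Integrating in $\rho$, we get $u\ge A(1-\zeta-C\zeta^2)$. Hence $0\le\Lambda-u^{p-1}\le C\Lambda\zeta$ for all $\zeta$, and the middle term in \eqref{Heq} is at most $C\Lambda\phi$ in modulus. A second comparison gives $-H\le C\phi$.

Choose $\zeta_*$ so that $\zeta\le\zeta_*$ implies $u\ge A/2$, $u^{p-1}\ge\frac34\Lambda$ and $|u_\rho|\le2AX$. Then $|u_r|=2|r||u_\rho|\le8X^{1/2}u$.

If $\zeta\le\zeta_*$ at time $t$, the same holds at all earlier times. So $\omega'+g\omega+\omega^2\ge\Lambda/2$ on $[0,t]$. By \eqref{aeq}, the function $a/2$ satisfies the reverse inequality, and therefore $\omega\ge a/2$.
\end{proof}

Lemmas~\ref{upper} and~\ref{core} prove parts (iii) and (iv). It remains to improve \eqref{H2}.

\subsection{The first derivative}

\begin{lemma}\label{grad}
We have $|u_r|\le CX^{1/2}u$, with $C$ independent of $B_1$ and $B_2$.
\end{lemma}

\begin{proof}
Fix $r$, and let $Q=w_r$ and $Q^*(t)=\max_{[0,t]}|Q|$. Let $t_r\ge0$ be the first time at which $\zeta\ge\zeta_*$. If there is no such time, Lemma~\ref{core} gives the result. Otherwise $Q^*\le CX^{1/2}$ on $[0,t_r]$, by Lemma~\ref{core} if $t_r>0$ and by the form of the data if $t_r=0$.

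Put $A_r=A(t_r)$. By \eqref{ba}, $\zeta\ge\zeta_*(A/A_r)^c$ for $t\ge t_r$. Lemma~\ref{upper} then gives
\begin{equation}\label{pot}
u^{p-1}\le C\Lambda\,(A/A_r)^{-\tau},\qquad\tau=\min\{c(1-\delta),\tau_0/2\}.
\end{equation}
For $t\le t_r$ this bound is trivially true.

Differentiating \eqref{weq} in $r$, we obtain
\[
Q''+(g+2\omega)Q'=(p-1)u^{p-1}Q+\theta_r .
\]
The proof of Lemma~\ref{interp} shows that $|\theta_r|\le C_2X^{3/2}\le\Lambda X^{1/2}$. By Lemma~\ref{upper}, $\exp(-\int_s^t2\omega)\le(A(t)/A(s))^{2\varepsilon_0}$. We integrate the equation once, insert \eqref{pot}, and apply \eqref{clock} with the exponents $2\varepsilon_0+\tau\le\tau_0$ and $2\varepsilon_0$. The result is
\[
|Q'|\le Ca\,(A/A_r)^{-\tau}Q^*+CaX^{1/2}.
\]
Now $\int_{t_r}^ta\,(A/A_r)^{-\tau}ds\le1/\tau$, and $\int_{t_r}^taX^{1/2}ds\le CX(t)^{1/2}$ by \eqref{ba}. Gronwall's lemma gives $Q^*\le CX^{1/2}$.
\end{proof}

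We fix $B_1$ at least twice as large as the constant in Lemma~\ref{grad}.

\subsection{The highest derivative}

\begin{lemma}\label{top}
If $B_2$ and then $K_*$ are large enough, then $|\partial_r^Nv|\le\frac12B_2W$.
\end{lemma}

\begin{proof}
\emph{The source.} Let $\mathcal P=\partial_t^2+g\partial_t-\partial_r^2$ and $z=\partial_r^Nv$. By \eqref{veq},
\[
\mathcal Pz=pu^{p-1}z+r\,\mathcal R_N+N\mathcal R_{N-1},\qquad\mathcal R_j:=\partial_r^j(u^p)-pu^{p-1}\partial_r^ju .
\]
Each $\mathcal R_j$ is a linear combination of terms $u^p\prod_{i=1}^n(\partial_r^{j_i}u/u)$ with $n\ge2$, $j_i\ge1$ and $\sum j_i=j$. For $r\mathcal R_N$ we use \eqref{int1} where $|r|\le\varepsilon\ell$ and \eqref{int2} elsewhere. For $\mathcal R_{N-1}$ we use \eqref{int1}. Since $u\le A$, this gives
\[
|r\,\mathcal R_N|+N|\mathcal R_{N-1}|\le\Bigl(C_1\varepsilon B_2+C_{1,\varepsilon}B_2^{\frac{N-2}{N-1}}+C_1B_2^{\frac{N-3}{N-2}}\Bigr)\Lambda W .
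\]
Choose $\varepsilon$ small and then $B_2$ large, so that the bracket is at most $B_2$. With \eqref{H2} we get
\begin{equation}\label{source}
|\mathcal Pz|\le(p+1)B_2\Lambda W .
\end{equation}

\emph{The barrier.} We have $W_t/W=\omega+kb$, where now $k=\frac{N-1}2+\frac\zeta{2(1+\zeta)}$ and $k_t\ge0$. Clearly $|W_{rr}|\le C_2XW$. Using \eqref{weq}, \eqref{beq} and $|\omega|\le a$, we find
\begin{align*}
\frac{\mathcal PW}W&=(\omega_t+g\omega+\omega^2)+k(b'+gb)+k_tb+2k\omega b+k^2b^2-\frac{W_{rr}}W\\
&\ge k(p-1)\Lambda+k(k-1)b^2-4kab-C_2X .
\end{align*}
Here $k(k-1)b^2-4kab\ge-\frac{4k}{k-1}a^2\ge-8\Lambda$. By the choice of $N$, and for large $K_*$,
\begin{equation}\label{barrier}
\mathcal PW\ge2(p+1)\Lambda W .
\end{equation}

By \eqref{source} and \eqref{barrier}, $\mathcal P(\frac12B_2W\pm z)\ge0$. At $t=0$ both functions are nonnegative and have zero time derivative. Lemma~\ref{maxprinciple} shows that they remain nonnegative.
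\end{proof}

This closes the bootstrap. The constants $B_1$, $B_2$ and $K_*$ depend only on $p$ and $\delta$, and Theorem~\ref{shape} is proved. \qed

\appendix
\section{Two Comparison Principles}

The first is Kamke's classical theorem for quasimonotone systems \cite{Wa}, written for the pair $(y,y')$.

\begin{lemma}\label{kamke}
Let $\Phi(t,y,\omega)$ be continuous, locally Lipschitz in $(y,\omega)$ and nondecreasing in $y$. Let $y,\bar y\in C^2([0,T])$ satisfy
\[
y''\le\Phi(t,y,y'),\qquad\bar y''\ge\Phi(t,\bar y,\bar y'),\qquad y(0)\le\bar y(0),\qquad y'(0)\le\bar y'(0).
\]
Then $y\le\bar y$ and $y'\le\bar y'$ on $[0,T]$. When $\Phi$ is independent of $y$, this is the comparison principle for scalar equations of first order.
\end{lemma}

The second uses the Goldstein--Kac form \cite{Go,Ka} of the telegraph equation. We give the proof to show that nothing is required of $g'$.

\begin{lemma}\label{maxprinciple}
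Let $g(t)\ge0$ be continuous, and let $\mathcal T=\{(t,r):0\le t\le t_0,\ |r-r_0|\le t_0-t\}$. Let $z$, $z_t$ and $\mathcal F$ be continuous on $\mathcal T$, and suppose that
\[
z_{tt}+gz_t-z_{rr}=\mathcal F\ge0
\]
in the sense of distributions. If $z\ge0$ and $z_t\ge0$ on the base of $\mathcal T$, then $z\ge0$ in $\mathcal T$.
\end{lemma}

\begin{proof}
After mollifying in $r$ and shrinking $\mathcal T$ slightly, we may assume that $z\in C^2$. Define $S$ and $j$ by
\[
S_t+gS=\mathcal F,\quad S|_{t=0}=z_t|_{t=0},\qquad\qquad j_t+gj=-z_r,\quad j|_{t=0}=0 .
\]
Then $S\ge0$. The function $y=z_t+j_r-S$ solves $y_t+gy=0$ and vanishes at $t=0$, so it vanishes identically. Hence $z^\pm=z\pm j$ satisfy
\[
(\partial_t\pm\partial_r)z^\pm+\frac g2z^\pm=\frac g2z^\mp+S,\qquad z^\pm|_{t=0}\ge0 .
\]
Integration along the characteristics turns this into a Volterra system with nonnegative kernels and nonnegative data. Its Picard iterates are nonnegative, so $z^\pm\ge0$ and $z=\frac12(z^++z^-)\ge0$.
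\end{proof}

\end{document}
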